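# Finite groups as automorphism groups of ball quotients: a short proof via Hirzebruch's surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky and Stover proved that every finite group is the automorphism group of infinitely many closed complex hyperbolic 2-manifolds. We give a short proof using explicit finite covers of one classical surface. It needs no nonarithmetic lattices, rigidity theorems, congruence subgroups or subgroup counting. The method also gives the theorem in complex dimension three.

## 1. Introduction

A *closed complex hyperbolic $n$-manifold* is a quotient $\Gamma\backslash\mathbb B^n$ of the unit ball in $\mathbb C^n$ by a torsion-free cocompact lattice $\Gamma<\mathrm{PU}(n,1)$. We write $\operatorname{Aut}$ for the group of biholomorphisms and $\operatorname{Isom}$ for the full isometry group.

**Theorem A** (Lubotzky–Stover [LS, Theorem 1.1]). *For every finite group $G$, there are infinitely many isomorphism classes of closed complex hyperbolic 2-manifolds with automorphism group isomorphic to $G$.*

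**Previous work.** The real hyperbolic analogue is due to Greenberg [Gr] in dimension two, Kojima [Ko] in dimension three, and Belolipetsky–Lubotzky [BL] in all dimensions. Belolipetsky and Cheetham-West [BCW] recently extended the counting method of [BL] to arithmetic real hyperbolic manifolds.

The only earlier proof of Theorem A that we know is the one in [LS], which also follows [BL]. It starts from a nonarithmetic lattice of Livné and uses:

- Margulis's commensurator theorem;
- the universal homomorphism of a Kähler group to a product of Fuchsian groups;
- integrality of lattices and strong approximation, to keep the final lattice torsion-free;
- a theorem on automorphisms of surface groups, proved with pro-$p$ methods;
- subgroup growth estimates, with a separate count for the trivial group.

**What is new.** Our proof uses none of these. In place of Livné's example it takes Hirzebruch's theorem that a certain explicit algebraic surface is a ball quotient. Everything else it uses is textbook material. It proves a more precise statement.

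**Theorem B.** *There are a finite unramified cover $X'$ of Hirzebruch's surface and a constant $p_0$ with the following property. For every finite group $G$ and every prime $p>\max(p_0,6|G|)$, there is an unramified cover $Y\to X'$ of degree $3p|G|$ such that*
$$\operatorname{Aut}(Y)=\operatorname{Isom}(Y)\cong G,$$
*and this group acts freely on $Y$.*

Theorem A follows, because biholomorphisms between ball quotients are isometries and different primes give different volumes. By Bertrand's postulate, $G$ is realized in volume $O(|G|^2)$.

The proof occupies §§2–4. It rests on one construction (Proposition 2), which produces a cover with prescribed deck group. Every isometry of this cover descends to the base and preserves a chosen cohomology class up to sign. We apply the construction several times with trivial deck group to remove all the symmetries of Hirzebruch's surface, and then once with deck group $G$. We only pass to subgroups of a torsion-free lattice, so torsion never arises.

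Section 5 is not needed for Theorem A. It proves the following result, which we have not found in the literature. The method of [LS] would require a suitable cocompact nonarithmetic lattice in $\mathrm{PU}(3,1)$ [LS, Remark 1.2].

**Theorem C.** *Theorem A also holds for closed complex hyperbolic 3-manifolds.*

**Credit for ideas.** Two devices come from [BL]: pulling back subgroups from a free quotient, and recognizing a normal overgroup by its index. Our Lemma 1 is an elementary counterpart of a step in [BCW], where normalizers are confined to the finitely many maximal arithmetic lattices containing the kernel of a free quotient. The maps from Hirzebruch's surface to the Fermat quintic are well known; see [BC, §5].

**Notation.** Let $H=\operatorname{Isom}(\mathbb B^n)$. It is a linear Lie group, consisting of $\mathrm{PU}(n,1)=\operatorname{Aut}(\mathbb B^n)$ and one coset of antiholomorphic maps. We write $N(\Gamma)$ for the normalizer of $\Gamma$ in $H$. Lifting isometries to the ball gives
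$$\operatorname{Isom}(\Gamma\backslash\mathbb B^n)=N(\Gamma)/\Gamma .$$
For a homomorphism $\chi:\Gamma\to\mathbb Z$ and $h\in N(\Gamma)$, put $\chi^h(\gamma)=\chi(h\gamma h^{-1})$. This depends only on the coset $h\Gamma$.

Throughout, $F$ is the free group on $a,b$, and $\epsilon:F\to\mathbb Z$ is given by $\epsilon(a)=1$ and $\epsilon(b)=0$.

## 2. The covering construction

In this section $\Gamma<\mathrm{PU}(n,1)$ is any torsion-free cocompact lattice.

**Lemma 1.** *Let $M$ be a nontrivial normal subgroup of $\Gamma$. Then*
$$E=\{h\in H: M\subset h\Gamma h^{-1}\}$$
*is a finite union of cosets $h\Gamma$. In particular, only finitely many $H$-conjugates of $\Gamma$ contain $M$, and $N(\Gamma)/\Gamma$ is finite.*

*Proof.* Take $1\ne m\in M$. It is loxodromic, with an attracting fixed point $\zeta\in\partial\mathbb B^n$. An element of $H$ that centralizes $M$ fixes the attracting point $\gamma\zeta$ of $\gamma m\gamma^{-1}$ for every $\gamma\in\Gamma$. The orbit $\Gamma\zeta$ is dense in $\partial\mathbb B^n$, so $M$ has trivial centralizer in $H$.

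View $H$ as a matrix group and choose a finite set $S\subset M$ with the same linear span as $M$. Then $S$ also has trivial centralizer, so the map $h\mapsto(h^{-1}sh)_{s\in S}$ is injective on $H$.

Write $H=\Omega\Gamma$ with $\Omega$ compact, so that $E=(E\cap\Omega)\Gamma$. For $h\in E\cap\Omega$, every $h^{-1}sh$ lies in the finite set $\Gamma\cap\Omega^{-1}S\Omega$. Hence $E\cap\Omega$ is finite. ∎

**Proposition 2.** *Let $\phi:\Gamma\to F$ be a surjective homomorphism and put $\chi=\epsilon\circ\phi$. There is a constant $p_0$ such that, for every finite group $G$ and every prime $p>\max(p_0,6|G|)$, some subgroup $\Lambda\le\Gamma$ of index $3p|G|$ satisfies:*

(a) $N(\Lambda)\le N(\Gamma)$;

(b) $\chi^h=\pm\chi$ *for every* $h\in N(\Lambda)$;

(c) $(N(\Lambda)\cap\Gamma)/\Lambda\cong G$.

*Proof.* Put
$$P=G\times S_3,\qquad U=\{1\}\times\langle(1\,2)\rangle .$$
Then $[P:U]=3|G|$ and $N_P(U)/U\cong G$, and the conjugates of $U$ in $P$ have trivial intersection.

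The subgroup $\epsilon^{-1}(p\mathbb Z)$ of $F$ is free on the Schreier basis
$$a^p,\qquad b_i=a^iba^{-i}\quad(0\le i\le p-1).$$
Define a surjection $\rho:\epsilon^{-1}(p\mathbb Z)\to P$ by sending $a^p$ and $b_0=b$ to $1$, and mapping the set $\{b_1,\dots,b_{p-1}\}$ onto $P$. This is possible because $p>|P|$. Put
$$K=\chi^{-1}(p\mathbb Z),\qquad \Lambda=\phi^{-1}(\rho^{-1}(U)).$$
Then $K$ is normal of index $p$ in $\Gamma$, and $\Lambda$ has index $3|G|$ in $K$. Below, the meaning of "large $p$" depends only on $\Gamma$ and $\phi$.

(a) Let $M=\ker\phi$. It is nontrivial, because $\Gamma$ is the fundamental group of a closed aspherical manifold of dimension at least two and so is not free. For each prime $q$, put
$$D_q=\phi^{-1}(\langle a^q,b\rangle)\supset M .$$
Any two of these subgroups generate $\Gamma$. An $H$-conjugate of $\Gamma$ other than $\Gamma$ itself cannot contain $\Gamma$, since it has the same covolume. It therefore contains $D_q$ for at most one prime $q$.

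By Lemma 1, only finitely many conjugates of $\Gamma$ contain $M$. So for large $p$, the only conjugate of $\Gamma$ containing $D_p$ is $\Gamma$. If $h\in N(\Lambda)$, then $h\Gamma h^{-1}\supset\Lambda\supset D_p$, and hence $h\Gamma h^{-1}=\Gamma$.

(b) Let $h\in N(\Lambda)$. By (a), both $K$ and $hKh^{-1}$ are normal subgroups of index $p$ in $\Gamma$ containing $\Lambda$. They are equal, since otherwise $p^2$ would divide $[\Gamma:\Lambda]=3p|G|$. Consequently $\chi^h(\ker\chi)\subset p\mathbb Z$.

Since $N(\Gamma)/\Gamma$ is finite, there are only finitely many subgroups $\chi^g(\ker\chi)\le\mathbb Z$ with $g\in N(\Gamma)$. For large $p$, none of the nonzero ones lies in $p\mathbb Z$. So $\chi^h$ vanishes on $\ker\chi$ and is a multiple of $\chi$. Both maps are onto $\mathbb Z$, so $\chi^h=\pm\chi$.

(c) The group $L=N(\Lambda)\cap\Gamma$ normalizes $K$ and $\Lambda$, so it normalizes
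$$\bigcap_{k\in K}k\Lambda k^{-1}=\phi^{-1}(\ker\rho).$$
Suppose $L\not\le K$. Then $LK=\Gamma$, because $K$ has prime index, and so $\ker\rho$ is normal in $F$. It contains $b$, hence every $b_i$, which contradicts the definition of $\rho$. Thus $L\le K$, and
$$L/\Lambda=N_K(\Lambda)/\Lambda\cong N_P(U)/U\cong G.\qquad∎$$

## 3. Maps to curves

Let $X$ be a closed complex hyperbolic manifold. Consider a nonempty family of nonconstant holomorphic maps $f_i:X\to\Sigma$, where $\Sigma$ is a compact non-hyperelliptic Riemann surface of genus at least three. Call the family *separating* if the identity is the only $\sigma\in\operatorname{Aut}(X)$ with $f_i\circ\sigma=f_i$ for all $i$.

**Hirzebruch's theorem** ([Hi, §3]; see also [BHH]). *Let $X_0$ be the minimal resolution of the normalization of $\mathbb P^2$ in the extension $\mathbb C(s,t,u,v,w)$ of $\mathbb C(x,y)$ defined by*
$$s^5=x,\quad t^5=1-x,\quad u^5=y,\quad v^5=1-y,\quad w^5=x-y .$$
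*Then $X_0$ is a closed complex hyperbolic 2-manifold.*

This is what we call *Hirzebruch's surface*. It is the Kummer cover of exponent five branched along the complete quadrilateral, that is, the five displayed lines and the line at infinity.

**Lemma 3.** *The surface $X_0$ has a separating family.*

*Proof.* Let $\Sigma$ be the projective Fermat curve $\xi^5+\eta^5=1$. It is a smooth plane quintic, so it is non-hyperelliptic of genus six. The formulas
$$f_1=(s,t),\qquad f_2=(u,v),\qquad f_3=(u/s,\,w/s)$$
define nonconstant rational maps from $X_0$ to $\Sigma$. They are holomorphic, as is every rational map from a smooth projective surface to a curve of positive genus. An automorphism preserving all three fixes $s,t,u,v,w$. These generate the function field of $X_0$, so the automorphism is the identity. ∎

The next lemma supplies the homomorphisms to which we apply Proposition 2.

**Lemma 4.** *Suppose $X=\Gamma\backslash\mathbb B^n$ has a separating family $(f_i)$. Let $\mathcal C$ be the set of all homomorphisms $c\circ f_{i*}:\Gamma\to\mathbb Z$ with $0\ne c\in\operatorname{Hom}(\pi_1\Sigma,\mathbb Z)$.*

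(i) *If $\chi\in\mathcal C$ and $\Delta\le\Gamma$ has finite index, then $\chi|_\Delta$ is a nonzero multiple of $\epsilon\circ\phi$ for some surjection $\phi:\Delta\to F$.*

(ii) *If $h\in N(\Gamma)$ and $\chi^h=\pm\chi$ for every $\chi\in\mathcal C$, then $h\in\Gamma$.*

*Proof.* (i) Write $\chi=c\circ f_{i*}$. The map $f_i$ lifts to the cover of $\Sigma$ corresponding to $f_{i*}(\Gamma)$. The lift is open and has compact image, so this cover is compact. Hence $\pi=f_{i*}(\Delta)$ has finite index in $\pi_1\Sigma$. It is therefore a surface group of some genus $g\ge2$, and $c|_\pi$ is a nonzero multiple of a surjection $c':\pi\to\mathbb Z$.

The group $\mathrm{Sp}(2g,\mathbb Z)$ is transitive on primitive vectors, and its elements are induced by homeomorphisms of the surface [FM, Theorem 6.4]. So there is a standard presentation
$$\pi=\Big\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\ \Big|\ \prod_j[\alpha_j,\beta_j]\Big\rangle$$
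in which $c'(\alpha_1)=1$ and $c'$ kills the other generators. Map $\pi$ onto $F$ by sending $\alpha_1$ to $a$, $\alpha_2$ to $b$, and the other generators to $1$. Composing with $f_{i*}|_\Delta$ gives $\phi$.

(ii) Let $\sigma$ be the isometry of $X$ induced by $h$. Under the identification $\operatorname{Hom}(\Gamma,\mathbb Z)=H^1(X;\mathbb Z)$ we have $\chi^h=\sigma^*\chi$. Fix $f=f_i$. A group is not the union of two proper subgroups, so $\sigma^*$ acts on all of $f^*H^1(\Sigma;\mathbb Z)$ by a single sign $e$. The same then holds with complex coefficients.

Let $\omega$ be a holomorphic 1-form on $\Sigma$. The form $f^*\omega$ is holomorphic on a compact Kähler manifold, so it is harmonic. So is its pullback by the isometry $\sigma$. Cohomologous harmonic forms are equal, and therefore
$$\sigma^*f^*\omega=e\,f^*\omega .$$
Thus $\sigma$ pulls a nonzero $(1,0)$-form back to a $(1,0)$-form. It cannot be antiholomorphic, so $\sigma\in\operatorname{Aut}(X)$.

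Dividing the displayed equations for two nonzero forms $\omega,\omega'$ gives
$$(\omega/\omega')\circ f\circ\sigma=(\omega/\omega')\circ f .$$
These ratios define the canonical map of $\Sigma$, which is an embedding because $\Sigma$ is non-hyperelliptic. Hence $f_i\circ\sigma=f_i$ for every $i$. The family is separating, so $\sigma$ is the identity and $h\in\Gamma$. ∎

## 4. Proof of Theorems A and B

Let $X=\Gamma_0\backslash\mathbb B^n$ have a separating family. By Lemma 3, we may take $X$ to be Hirzebruch's surface.

**Step 1: remove all symmetries.** Let $h_1,\dots,h_r$ represent the nontrivial elements of the finite group $N(\Gamma_0)/\Gamma_0$. By Lemma 4(ii), choose $\chi_j\in\mathcal C$ with $\chi_j^{h_j}\ne\pm\chi_j$.

Define finite-index subgroups $\Gamma_0\ge\Gamma_1\ge\dots\ge\Gamma_r$ inductively. Given $\Gamma_{j-1}$, take the surjection $\Gamma_{j-1}\to F$ that Lemma 4(i) attaches to $\chi_j$. Proposition 2, applied with the trivial group, gives $\Gamma_j\le\Gamma_{j-1}$ with
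$$N(\Gamma_j)\le N(\Gamma_{j-1}),\qquad N(\Gamma_j)\cap\Gamma_{j-1}=\Gamma_j,$$
such that every element of $N(\Gamma_j)$ preserves $\chi_j|_{\Gamma_{j-1}}$ up to sign.

Let $h\in N(\Gamma_r)$. Then $h$ lies in every $N(\Gamma_j)$. A homomorphism to $\mathbb Z$ is determined by its restriction to a subgroup of finite index, so $\chi_j^h=\pm\chi_j$ on $\Gamma_0$ for every $j$. Hence $h$ lies in none of the cosets $h_j\Gamma_0$, which means that $h\in\Gamma_0$. The equalities $N(\Gamma_j)\cap\Gamma_{j-1}=\Gamma_j$ now give in turn $h\in\Gamma_1,\dots,h\in\Gamma_r$. Thus
$$N(\Gamma_r)=\Gamma_r .$$
Put $X'=\Gamma_r\backslash\mathbb B^n$.

**Step 2: introduce $G$.** By Lemma 4(i), $\Gamma_r$ surjects onto $F$. Let $p_0$ be the constant of Proposition 2 for such a surjection. For a finite group $G$ and a prime $p>\max(p_0,6|G|)$, the proposition gives $\Lambda\le\Gamma_r$ of index $3p|G|$. Put $Y=\Lambda\backslash\mathbb B^n$.

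By (a), $N(\Lambda)\le N(\Gamma_r)=\Gamma_r$. So (c) gives
$$\operatorname{Isom}(Y)=N(\Lambda)/\Lambda\cong G .$$
Since $\Gamma_r$ acts freely and holomorphically on the ball, this group acts freely and holomorphically on $Y$. In particular it equals $\operatorname{Aut}(Y)$. This proves Theorem B, and with it Theorem A. ∎

## 5. Complement: dimension three

Section 4 applies in any dimension. To prove Theorem C, it is therefore enough to find one closed complex hyperbolic 3-manifold with a separating family. We use the following published results.

- The Deligne–Mostow lattice in $\mathrm{PU}(3,1)$ with weights $(1,3,3,3,3,3)/8$ is cocompact and arithmetic [DM]. Deraux [De, Theorem 3.1] showed that its quotient maps holomorphically, as an orbifold, onto a compact quotient of $\mathbb B^1$.
- A lattice in $\mathrm{PU}(n,1)$ is Zariski dense [Bo1], and an arithmetic lattice has dense commensurator [Bo2].

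The use of commensurator translates below is in the spirit of Agol [Ag].

*Proof of Theorem C.* The target of Deraux's map has a finite orbifold cover that is a non-hyperelliptic Riemann surface $\Sigma$. Indeed, take any manifold cover and then an unramified cyclic triple cover. The result is not hyperelliptic: an automorphism of order three of a hyperelliptic curve preserves a fibre of the double cover of $\mathbb P^1$, and so has a fixed point. Lifting Deraux's map gives a nonconstant holomorphic map $f:\mathbb B^3\to\Sigma$ that is invariant under a cocompact arithmetic lattice.

The closed subgroup
$$L=\{g\in\mathrm{PU}(3,1):f\circ g=f\}$$
contains this lattice. By Zariski density, its Lie algebra is an ideal of the simple Lie algebra $\mathfrak{su}(3,1)$. This ideal is proper because $f$ is nonconstant. So $L$ is discrete, and is itself a cocompact arithmetic lattice.

Let $t_1,\dots,t_k$ represent the finitely many conjugacy classes of nontrivial torsion elements of $L$. The conjugacy class of $t_j$ in $\mathrm{PU}(3,1)$ is connected and is not a point, so it is not contained in $L$. The open set $\{c: ct_jc^{-1}\notin L\}$ is thus nonempty, and it contains an element $c_j$ of the commensurator of $L$. Put $c_0=1$ and
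$$\mathcal F=\{f\circ c_j\circ l:\ 0\le j\le k,\ l\in L\}.$$
The stabilizer of $f\circ c_j$ under precomposition is $c_j^{-1}Lc_j$, which is commensurable with $L$. Hence $\mathcal F$ is finite.

Let $\Gamma$ consist of the elements of $\mathrm{PU}(3,1)$ that fix every member of $\mathcal F$. Since $f\in\mathcal F$, this is the kernel of the action of $L$ on $\mathcal F$. It is therefore normal of finite index in $L$. It contains no $t_j$, so it is torsion-free.

The members of $\mathcal F$ descend to $X=\Gamma\backslash\mathbb B^3$. An automorphism of $X$ that preserves them all lifts to an element of $\Gamma$, so it is the identity. They form a separating family, and §4 applies to $X$. ∎
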